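\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Oin}{\Omega_{\mathrm{in}}}
\newcommand{\Oout}{\Omega_{\mathrm{out}}}
\newcommand{\bo}{\mathbf{o}}

\title{Friedrich--Wintgen Bound States in a Cavity with a Thin Waveguide:
A Short Existence Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bound state in the continuum (BIC) is a finite-energy solution of a wave
equation at a frequency for which radiation is possible. Zhou, Lu and Lu proved
that a two-dimensional cavity opening into a sufficiently thin waveguide
supports a Friedrich--Wintgen BIC near a transversal crossing of two cavity
eigenvalues, provided that neither eigenfunction vanishes at the opening. We
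give a short proof of their theorem under the same hypotheses. Removing the
propagating mode from the waveguide leaves a self-adjoint problem, and one
energy estimate shows that its resolvent is close to that of the closed cavity.
A BIC then occurs at every zero of a $2\times2$ determinant, which depends on
the tuning parameter but not on the frequency. For the closed cavity this is a
Vandermonde determinant. It changes sign at the crossing, and the intermediate
value theorem completes the proof.
\end{abstract}

\section{Introduction}
An open structure can trap a wave even though other waves of the same frequency
travel to infinity. Such bound states in the continuum (BICs) go back to von
Neumann and Wigner \cite{vnw29}, and the sharp resonances that accompany them
are widely used in photonics and acoustics \cite{hsu16,sadreev21}. Their
existence is easiest to prove when a symmetry separates the trapped wave from
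the radiating ones \cite{elv94}.

Friedrich and Wintgen \cite{fw85} found a mechanism that needs no symmetry. If
two modes leak into the same channel, and a parameter moves their frequencies
past each other, then the two leaks can cancel. Yu and Lu \cite{yulu25}
justified this for a system of Schr\"odinger equations. Lyapina et al.\
\cite{lyapina15} computed BICs of this kind in rectangular acoustic cavities.
Zhou, Lu and Lu \cite[Theorem 5.7]{zll25} proved that they exist in a general
inhomogeneous cavity with a thin waveguide, whenever two cavity eigenvalues
cross transversally and both eigenfunctions are nonzero at the opening. The
later works \cite{luzhou26,yuanlu26} concern the persistence of a given BIC in a
periodic structure. We know of no other proof of the theorem of \cite{zll25}.

The proof in \cite{zll25} starts from an infinite mode-matching system. Two
successive eliminations reduce it to a pair of nonlinear equations for the
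parameter $\delta$ and the squared wavenumber $\mu$. Continuity in $\delta$ and
Lipschitz bounds in $\mu$ are then established for the infinite matrices
involved, so that each equation defines a curve, and the two curves are shown to
meet.

In this paper, we obtain the same theorem from the sign change of one function
of $\delta$. We remove the propagating mode from the waveguide and keep the rest
of the waveguide as part of the domain. The result is an ordinary self-adjoint
eigenvalue problem, whose eigenfunctions are BICs as soon as they satisfy one
linear condition. Now a symmetric operator $T$ on a plane has an eigenvector in
the kernel of a linear functional $L$ exactly when $L$ and $LT$ are linearly
dependent. This test does not mention the eigenvalue, so there is no equation to
solve for $\mu$. As the waveguide narrows, the determinant expressing the test
tends to a positive multiple of
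\[
 (\lambda_1-\lambda_2)\,\psi_1(\bo)\,\psi_2(\bo),
\]
where $(\lambda_i,\psi_i)$ are the two cavity eigenpairs and $\bo$ is the center
of the opening. The hypotheses say that this product changes sign, which gives
Theorem \ref{thm:main}. No modal expansion and no result of \cite{zll25} is
used.

The ingredients have earlier sources. Separating open from closed channels is
Feshbach's idea \cite{feshbach62}. Our auxiliary problem is a Neumann version of
the intermediate Hamiltonian of Pavlov and his coauthors \cite{mpp03,hpy04}, who
cut off the open channel by a Dirichlet condition. The description of an
embedded eigenvalue by a self-adjoint problem and an orthogonality condition
appears in \cite[Section 11]{lm08} and \cite[Section 4.1]{zll25}. The
determinant test is the observability criterion of Kalman and Hautus
\cite{kalman63,hautus69}, and observability has been used to describe dark modes
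of finite-dimensional quantum systems \cite{yamamoto12,pdp17}. Our contribution
is to combine this test with a direct resolvent estimate into an existence
proof.

Section \ref{sec:problem} states the problem and the hypotheses. Section
\ref{sec:channel} introduces the auxiliary problem, and Section
\ref{sec:compare} compares it with the closed cavity. The theorem is proved in
Section \ref{sec:exist}, and Section \ref{sec:discuss} records two extensions.

\section{Problem formulation and hypotheses}\label{sec:problem}
The setting is that of \cite{zll25}. The cavity $\Oin\subset\mathbb R^2$ is a
bounded Lipschitz domain. For some $r\in(0,1)$ it contains the rectangle
$\Omega_B=(-2r,0)\times(-2r,2r)$, whose right side lies on $\partial\Oin$. For
$0<h<r$, the opening, the waveguide and the whole region are
\[
 \Gamma_h=\{0\}\times(-h/2,h/2),\qquad
 \Oout=(0,\infty)\times(-h/2,h/2),\qquad
 \Omega=\Oin\cup\Gamma_h\cup\Oout,
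\]
where $\Oout$ is disjoint from $\Oin$. We write $\bo=(0,0)$. The refractive
index $n(\cdot,\delta)$ is measurable and satisfies
\begin{equation}\label{eq:n}
 0<n_0\le n\le n_1\ \text{ in }\Oin,\qquad n=1\ \text{ in }\Omega_B\cup\Oout,
\end{equation}
with constants $n_0,n_1$. All functions are real-valued. We denote the inner
product and norm of $L^2(G)$ by $(\cdot,\cdot)_G$ and $\|\cdot\|_G$, and omit
the subscript when $G=\Omega$. Norms of operators and functionals refer to
$L^2(\Omega)$.

Let $\mathcal P=-\nabla\cdot(n^{-2}\nabla)$. A \emph{BIC} at $\mu>0$ is a
nonzero $u\in H^1(\Omega)$ that solves $\mathcal Pu=\mu u$ in $\Omega$ with the
Neumann condition on $\partial\Omega$, that is,
\begin{equation}\label{eq:bic}
 (n^{-2}\nabla u,\nabla v)=\mu\,(u,v)\qquad\text{for all }v\in H^1(\Omega).
\end{equation}
The waveguide has a propagating mode, constant in $x_2$, for every $\mu>0$.
Being square integrable, a BIC contains only evanescent modes there.

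Suppose that, at $\delta=0$, the Neumann problem for $\mathcal P$ in the closed
cavity $\Oin$ has an eigenvalue $\lambda_*>0$ of multiplicity two. The first
hypothesis concerns the medium.
\begin{itemize}
\item[A.1.] The map $\delta\mapsto n(\cdot,\delta)\in L^\infty(\Oin)$ is
analytic on an interval $[-\delta_0,\delta_0]$, and \eqref{eq:n} holds
throughout this interval.
\end{itemize}
By Rellich's theorem \cite[Sections II.6, VII.3 and VII.4]{kato95}, after
$\delta_0>0$ is reduced, $\lambda_*$ continues into two analytic eigenvalue
branches $\lambda_1(\delta),\lambda_2(\delta)$ with orthonormal eigenfunctions
$\psi_1(\cdot,\delta),\psi_2(\cdot,\delta)$ that are continuous in $\delta$ with
values in $L^2(\Oin)$. The other two hypotheses refer to these branches, which
carry the indices $M-2$ and $M-1$ in \cite{zll25}.
\begin{itemize}
\item[A.2.] Both $\psi_1(\bo,0)$ and $\psi_2(\bo,0)$ are nonzero.
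\item[A.3.] The crossing is transversal: $\lambda_1'(0)\ne\lambda_2'(0)$.
\end{itemize}
Below, $C$ denotes constants that do not depend on $h$, on $\delta$, or on the
functions being estimated.

\section{Removal of the radiation channel}\label{sec:channel}

\subsection{Two self-adjoint operators}
Let $Q=(-h,0)\times(-h/2,h/2)$, and let $G$ be $Q$ or $\Oout$. For
$v\in H^1(G)$, the cross-sectional mean
\[
 \bar v(x_1)=\frac1h\int_{-h/2}^{h/2}v(x_1,x_2)\,dx_2
\]
again belongs to $H^1(G)$. Averaging is an orthogonal projection in $L^2(G)$,
and it commutes with $\partial_{x_1}$ and with taking the trace on $\Gamma_h$.
This and the Poincar\'e inequality on each cross-section give
\begin{equation}\label{eq:poincare}
 \|\nabla(v-\bar v)\|_G\le\|\nabla v\|_G,\qquad
 \|v-\bar v\|_G\le h\|\nabla v\|_G .
\end{equation}

Functions in $H=H^1(\Oin)\oplus H^1(\Oout)\subset L^2(\Omega)$ may jump across
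$\Gamma_h$. We equip $H$ with the inner product and norm
\[
 E_\delta(u,v)=\int_{\Oin\cup\Oout}\bigl(n^{-2}\nabla u\cdot\nabla v+uv\bigr),
 \qquad \|v\|_E=E_\delta(v,v)^{1/2}.
\]
By \eqref{eq:n}, these norms are equivalent uniformly in $\delta$ and $h$. Let
$\ell(v)$ be the mean over $\Gamma_h$ of the trace of $v$ from the cavity side.
The Cauchy--Schwarz inequality and the trace theorem in the fixed domain $\Oin$
give
\begin{equation}\label{eq:trace}
 |\ell(v)|\le Ch^{-1/2}\|v\|_E .
\end{equation}
We use two closed subspaces of $H$:
\begin{align*}
 V_0&=\{v\in H:\ v=0\text{ in }\Oout\},\\
 V_h&=\{v\in H:\ \bar v=0\text{ in }\Oout,
        \text{ and the jump of $v$ across $\Gamma_h$ is constant}\}.
\end{align*}
For $v\in V_h$ the trace from the waveguide side has mean zero, so the jump
equals $\ell(v)$.

For $s\in\{0,h\}$ and $f\in L^2(\Omega)$, the Riesz representation theorem
defines $T_sf=T_s(\delta)f\in V_s$ by
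\begin{equation}\label{eq:T}
 E_\delta(T_sf,v)=(f,v)\qquad\text{for all }v\in V_s .
\end{equation}
Then $\|T_sf\|_E\le\|f\|$, and $T_s$ is self-adjoint on $L^2(\Omega)$ because
$(f,T_sg)=E_\delta(T_sf,T_sg)$. Note that $T_0$ is the compact Neumann resolvent
$(\mathcal P+1)^{-1}$ of the closed cavity, extended by zero to $L^2(\Oout)$.

The difference $d=T_s(\delta)f-T_s(\delta')f$ satisfies
$E_\delta(d,d)=(E_{\delta'}-E_\delta)(T_s(\delta')f,d)$. Hence
\begin{equation}\label{eq:cont}
 \|T_s(\delta)f-T_s(\delta')f\|_E
 \le C\|n(\cdot,\delta)-n(\cdot,\delta')\|_{L^\infty}\|f\| .
\end{equation}
In particular $T_0$, $T_h$ and the functional
\[
 L_hf=\ell(T_hf),\qquad f\in L^2(\Omega),
\]
are norm continuous in $\delta$ for each fixed $h$.

\subsection{A criterion for BICs}
\begin{lemma}\label{lem:bic}
Suppose that $T_hu=\tau u$ with $u\ne0$ and $0<\tau<1$. If $L_hu=0$, then $u$ is
a BIC at $\mu=\tau^{-1}-1$.
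\end{lemma}
\begin{proof}
The function $u=\tau^{-1}T_hu$ lies in $V_h$ and has jump $\tau^{-1}L_hu=0$, so
$u\in H^1(\Omega)$. Given $v\in H^1(\Omega)$, put $z=0$ in $\Oin$ and $z=\bar v$
in $\Oout$. Then $v-z\in V_h$. In the waveguide, $n=1$, the function $z$ depends
only on $x_1$, and both $u$ and $\partial_{x_1}u$ have zero cross-sectional
means. Thus $E_\delta(u,z)=(u,z)=0$, and \eqref{eq:T} yields
\[
 E_\delta(u,v)=E_\delta(u,v-z)=\tau^{-1}(u,v-z)=\tau^{-1}(u,v).
\]
This is \eqref{eq:bic}.
\end{proof}

\section{Comparison with the closed cavity}\label{sec:compare}
We need two textbook facts \cite[Sections 6.3.1 and 5.6]{evans98}.
\begin{itemize}
\item[(i)] If $u\in H^1(G)$ and $\Delta u\in L^2(G)$, then
$\|u\|_{H^2(G')}\le C(\|\Delta u\|_G+\|u\|_G)$ for each open $G'\Subset G$, with
$C$ depending only on $G$ and $G'$.
\item[(ii)] On a rectangle $B\subset\mathbb R^2$, the embeddings
$H^2(B)\subset W^{1,8}(B)\subset C^{0,3/4}(\overline B)$ are continuous.
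\end{itemize}

\begin{lemma}\label{lem:compare}
The functional $L_0f=(T_0f)(\bo)$, with the value taken from the cavity side, is
well defined, and
\[
 \|L_0\|\le C,\qquad \|T_h-T_0\|\le Ch^{3/4},\qquad \|L_h-L_0\|\le Ch^{1/4}.
\]
\end{lemma}
\begin{proof}
Let $\|f\|=1$ and $u=T_0f$. Then $-\Delta u=f-u$ in $\Omega_B$, with the Neumann
condition on $x_1=0$. The even extensions in $x_1$ of $u|_{\Omega_B}$ and
$f|_{\Omega_B}$ therefore satisfy the same equation weakly in $(-2r,2r)^2$. By
(i), $\|u\|_{H^2(B)}\le C$ on the fixed rectangle $B=(-r,0)\times(-r,r)$, which
contains $Q$. Now (ii) and H\"older's inequality give
\begin{equation}\label{eq:local}
 |u(\bo)|\le C,\qquad |\ell(u)-u(\bo)|\le Ch^{3/4},\qquad
 \|\nabla u\|_Q\le|Q|^{3/8}\|\nabla u\|_{L^8(B)}\le Ch^{3/4}.
\end{equation}
The first inequality is the bound on $L_0$.

To turn $u$ into an element of $V_h$, reflect $u-\bar u$ from $Q$ into the
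waveguide and cut it off. That is, set
\[
 w(x_1,x_2)=(1-x_1/h)\,(u-\bar u)(-x_1,x_2)
 \qquad\text{in }(0,h)\times(-h/2,h/2),
\]
and $w=0$ in the rest of $\Omega$. Then $\bar w=0$, and the jump of $u+w$ is the
constant $\ell(u)$. So $u+w\in V_h$. By \eqref{eq:poincare} and
\eqref{eq:local},
\[
 \|w\|_E\le3\|\nabla u\|_Q\le Ch^{3/4}.
\]
Let $e=T_hf-u-w\in V_h$. From \eqref{eq:T} we have $E_\delta(T_hf,e)=(f,e)$ and
$E_\delta(u,e)=(f,e)_{\Oin}$. Since $\bar e=0$ in the waveguide,
\eqref{eq:poincare} gives
\[
 \|e\|_E^2=(f,e)_{\Oout}-E_\delta(w,e)\le\bigl(h+\|w\|_E\bigr)\|e\|_E .
\]
Hence $\|e\|_E\le Ch^{3/4}$, and $\|T_hf-T_0f\|=\|e+w\|\le Ch^{3/4}$. Finally,
$w$ vanishes in the cavity, so \eqref{eq:trace} and \eqref{eq:local} give
\[
 |L_hf-L_0f|\le|\ell(e)|+|\ell(u)-u(\bo)|\le Ch^{1/4}.\qedhere
\]
\end{proof}

\section{Existence of Friedrich--Wintgen BICs near the crossing}\label{sec:exist}
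Theorem 5.7 of \cite{zll25} provides, for every small $h$, a BIC with
$(\delta,\mu)$ in a certain fixed neighborhood of $(0,\lambda_*)$. We prove this
for an arbitrary neighborhood.

\begin{theorem}\label{thm:main}
Assume A.1--A.3, and let $\eta>0$. There is $h_*>0$ such that, for every
$h\in(0,h_*)$, problem \eqref{eq:bic} has a BIC for some $\delta$ and $\mu$ with
$|\delta|<\eta$ and $|\mu-\lambda_*|<\eta$.
\end{theorem}
\begin{proof}
Extend $\psi_i$ by zero to $\Omega$, and put $\tau_*=(1+\lambda_*)^{-1}$,
$\tau_i=(1+\lambda_i(\delta))^{-1}$ and $p_i=\psi_i(\bo,\delta)$. Then
\begin{equation}\label{eq:closed}
 T_0\psi_i=\tau_i\psi_i,\qquad L_0\psi_i=\tau_ip_i\qquad(i=1,2).
\end{equation}
By Lemma \ref{lem:compare}, $L_0\psi_i$ is the uniform limit of the continuous
functions $\delta\mapsto L_h\psi_i$. So $p_i$ is continuous in $\delta$.

Fix $\rho>0$ so small that $\tau_*$ is the only point of the spectrum of
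$T_0(0)$ in $[\tau_*-2\rho,\tau_*+2\rho]$, and that $|\tau-\tau_*|<\rho$ implies
$0<\tau<1$ and $|\tau^{-1}-1-\lambda_*|<\eta$. By \eqref{eq:cont}, A.2 and A.3,
we can then fix an interval $I=[-\delta_1,\delta_1]\subset(-\eta,\eta)$ on which
\[
 \|T_0(\delta)-T_0(0)\|\le\rho/4,\qquad|\tau_i-\tau_*|<\rho,
\]
and at whose endpoints $(\lambda_1-\lambda_2)p_1p_2$ takes nonzero values of
opposite signs. Neither choice depends on $h$. In what follows, $\delta\in I$
and $h$ is sufficiently small.

\medskip\noindent\emph{Step 1: an invariant plane.}
If $T$ is self-adjoint and $\|T-T_0(0)\|\le\rho/2$, then
$\|(\zeta-T)^{-1}\|\le2/\rho$ on the circle $|\zeta-\tau_*|=\rho$, by the
Neumann series. The spectral projection of $T$ for the interval
$(\tau_*-\rho,\tau_*+\rho)$ is the real operator
\[
 P[T]=\frac1{2\pi\mathrm i}\oint_{|\zeta-\tau_*|=\rho}(\zeta-T)^{-1}\,d\zeta .
\]
For two such operators, the resolvent identity gives
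$\|P[T]-P[T']\|\le(4/\rho)\|T-T'\|$. Projections at distance less than $1$ have
equal rank, so the rank is constant along the segment from $T_0(0)$ to $T$. Thus
$P[T]$ has rank two.

By Lemma \ref{lem:compare}, this applies to $T_h(\delta)$. Let $Y$ be the range
of $P[T_h(\delta)]$, a plane invariant under $T_h(\delta)$, and set
\[
 f_i=P[T_h(\delta)]\,\psi_i(\cdot,\delta)\qquad(i=1,2).
\]
These vectors depend continuously on $\delta$. Since
$P[T_0(\delta)]\psi_i=\psi_i$, we have
\begin{equation}\label{eq:basis}
 \|f_i-\psi_i\|\le Ch^{3/4}.
\end{equation}
As $\psi_1,\psi_2$ are orthonormal, $f_1,f_2$ form a basis of $Y$.

\medskip\noindent\emph{Step 2: a determinant that changes sign.}
Consider the continuous real function
\[
 D_h(\delta)=\det\begin{bmatrix}L_hf_1&L_hf_2\\ L_hT_hf_1&L_hT_hf_2\end{bmatrix}.
\]
Lemma \ref{lem:compare}, \eqref{eq:closed} and \eqref{eq:basis} show that,
uniformly on $I$,
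\begin{equation}\label{eq:D}
 D_h=\det\begin{bmatrix}\tau_1p_1&\tau_2p_2\\ \tau_1^2p_1&\tau_2^2p_2\end{bmatrix}
 +O(h^{1/4})
 =(\tau_1\tau_2)^2(\lambda_1-\lambda_2)\,p_1p_2+O(h^{1/4}).
\end{equation}
So $D_h$ has opposite signs at the endpoints of $I$, and it vanishes at some
$\delta\in I$.

\medskip\noindent\emph{Step 3: the bound state.}
At this $\delta$ there is a nonzero $f\in Y$ with $L_hf=L_hT_hf=0$. If $T_hf$ is
a multiple of $f$, let $u=f$. Otherwise $f$ and $T_hf$ span $Y$, so $L_h$
vanishes on $Y$, and we let $u$ be any eigenvector of the symmetric operator
$T_h|_Y$. In both cases $L_hu=0$ and $T_hu=\tau u$ with $|\tau-\tau_*|<\rho$. By
Lemma \ref{lem:bic}, $u$ is a BIC at $\mu=\tau^{-1}-1$, and
$|\mu-\lambda_*|<\eta$ by the choice of $\rho$.
\end{proof}

\begin{remark}
Analyticity serves only to supply the branches $(\lambda_i,\psi_i)$. The proof
uses the continuity of these branches and of $n$, and the fact that
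$(\lambda_1-\lambda_2)p_1p_2$ changes sign at $\delta=0$.

The proof also displays the interference of the two modes. By \eqref{eq:D}, the
zero found in Step 2 tends to $0$ with $h$ if $I$ is short enough. Then
\eqref{eq:basis} and $L_hu=0$ show that a suitable multiple of $u|_{\Oin}$
converges in $L^2(\Oin)$ to
$\psi_2(\bo,0)\psi_1(\cdot,0)-\psi_1(\bo,0)\psi_2(\cdot,0)$. This is the
combination that vanishes at the opening.
\end{remark}

\section{Discussion and conclusion}\label{sec:discuss}
The existence of the BIC has been reduced to one energy estimate and the sign of
one determinant. We close with two variations of the argument, neither of which
is needed for Theorem \ref{thm:main}.

First, the condition $n=1$ in $\Omega_B$ can be dropped. In
\cite[Section 7]{zll25} it is relaxed to an index that is $C^{1,1}$ near the
opening and constant on it. In our proof it enters only through
\eqref{eq:local}, where Meyers' estimate \cite{meyers63} can replace (i). That
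estimate provides $p>2$, depending only on $n_0$ and $n_1$, such that every
$H^1$ solution of $\mathcal Pu=g$ in a square $G$ satisfies
$\|u\|_{W^{1,p}(G')}\le C(\|u\|_{H^1(G)}+\|g\|_G)$ on each smaller concentric
square $G'$. Reflecting $n$ evenly along with $u$ and $f$, we obtain
\eqref{eq:local} with $L^p$ in place of $L^8$ and with the exponent
$\alpha=1-2/p$ in place of $3/4$. The trace embedding
$H^1(\Oin)\to L^{2/\alpha}(\partial\Oin)$ improves \eqref{eq:trace} to
$|\ell(v)|\le Ch^{-\alpha/2}\|v\|_E$. Lemma \ref{lem:compare} then holds with
the rates $h^{\alpha}$ and $h^{\alpha/2}$, which is all that Section
\ref{sec:exist} requires.

Second, let $\lambda_*>0$ be a simple eigenvalue, and suppose that the value
$\psi(\bo,\delta)$ of its continuous normalized eigenfunction changes sign at
$\delta=0$. Then $Y$ is a line, and $D_h$ is replaced by
\[
 L_hP[T_h]\psi=\frac{\psi(\bo,\delta)}{1+\lambda(\delta)}+O(h^{1/4}).
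\]
This function has a zero for every small $h$, and Lemma \ref{lem:bic} again
gives a BIC. These are the accidental BICs described in \cite{sadreev21}; for
single-resonance BICs in Schr\"odinger systems, see \cite{yulu26}.

\end{document}
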